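\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{alg}{Algorithm}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dt}{\Delta t}
\newcommand{\teq}{\mathrm{eq}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

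\title[Low-rank truncation as scattering]{Low-rank truncation as scattering: local conservation and all entropy inequalities for kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which local properties of a kinetic distribution can survive low-rank truncation, and at what price. We show that truncation can be realized as a scattering operator at each point of space. It then conserves particles locally, obeys the maximum principle, and satisfies every convex entropy inequality. At rank $r+1$, its $L^1$ error is at most five times the best rank-$r$ error in $L^1_xL^\infty_v$. With a doubly logarithmic factor in the rank, the error is at most $22$ times the sum of the discarded singular values. The constants are absolute, and vacuum is allowed. Neither norm can be replaced by a weaker Lebesgue or Schatten norm, even if only positivity is required. Positivity is also compatible with local conservation of momentum and energy, but an entropy inequality is not, unless the format is changed. A deterministic version of the truncation has nearly linear cost in the dimensions of the factors. For emission, absorption, and nonlinear scattering, the resulting low-rank schemes converge to equilibrium at the full-rank rate for every rank and, with backward Euler, for every time step.
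\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the local structure of low-rank approximations to kinetic equations. A particle distribution function is nonnegative, and for fermions it is bounded by one. It obeys a particle balance in every region of space, and it satisfies entropy inequalities that drive it toward equilibrium. Monotone full-rank schemes reproduce these properties. We ask whether a low-rank approximation can do the same while remaining about as accurate as an unconstrained one.

Low-rank methods store the discrete distribution as a factored $m\times n$ matrix. Dynamical low-rank approximation (DLRA) evolves the factors by a Galerkin condition \cite{KL,CL}, and step-truncation methods compress the result of each time step \cite{RDV}. The review \cite{Review} covers both. Yin, Endeve, Hauck, and Schnake \cite{YEHS} combined DLRA with a discontinuous Galerkin (DG) discretization in order to find out which properties of the full-rank scheme are retained. For emission and absorption, they proved convergence to equilibrium when the time step is large and the initial bases are not orthogonal to the equilibrium. They left scattering, together with the conservation of particles, as a problem for the future.

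Local conservation is a linear constraint, and there are established ways to impose it \cite{EJ,GQ}. Inequalities are harder \cite[Section~6.3]{Review}. Positivity has been enforced by evolving $\sqrt f$ (see \cite{Review}), by alternating projections \cite{Bud}, and by adding a constant \cite{MT}. The closest recent works are \cite{KNW}, which corrects a factor by constrained optimization, and \cite{WBQZ}, which computes a moment-preserving correction using a nuclear norm penalty. To our knowledge, none of these methods gives local entropy inequalities, or mesh-independent bounds on both rank and error in terms of best approximation.

Our approach is to require that the truncation act as a collision operator. We write $G\prec F$ if each row of $G$ is obtained from the same row of $F$ by a doubly stochastic redistribution of particles among the velocities. This one relation implies local conservation of particles, the maximum principle, and all convex entropy inequalities. We prove that every $F$ has an approximation $G\prec F$ of rank at most $r+1$ with
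\[
\|F-G\|_{L^1}\le 5\min_{\rank Z\le r}\|F-Z\|_{L^1_xL^\infty_v}
\]
(Theorem~\ref{thm:main}). It also has an approximation $G\prec F$ of rank $O(r\log\log(\|F\|_{L^2}/\tau_r))$ with
\[
\|F-G\|_{L^1}\le 22\,\tau_r,\qquad \tau_r=\sum_{k>r}s_k(F),
\]
where $s_k(F)$ are the singular values (Theorem~\ref{thm:svd}). No smoothness or lower bound on $F$ is assumed. Under a nondegeneracy condition on the moments, positivity and finitely many local conservation laws can be kept with rank $r+O(1)$ and error $O(\tau_r)$ (Theorem~\ref{thm:moments}). A deterministic algorithm produces $G\prec F$ from the factors of $F$ without forming its entries (Theorem~\ref{thm:alg}).

Two obstructions complete the picture. First, no positivity-preserving truncation can be quasi-optimal with respect to the Frobenius norm, however much extra rank is allowed. Among Lebesgue norms in velocity only $L^\infty$ can appear on the right-hand sides above, and among Schatten norms only the nuclear norm can (Theorem~\ref{thm:lower}). Second, local conservation of mass and momentum together with the Boltzmann entropy inequality can rule out any compression (Proposition~\ref{prop:nogo}). This obstruction disappears when a Maxwellian is factored out (Corollary~\ref{cor:maxwell}).

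We apply the truncation to transport with emission, absorption, and inelastic scattering with Pauli blocking. The low-rank scheme is then the full-rank scheme followed by one more scattering step. It conserves particles and approaches equilibrium at the full-rank rate, with no condition on the rank or the initial bases. For this scheme, that settles the problem left open in \cite{YEHS}.

Several ingredients are known. Scaling toward an average is the limiter of Zhang and Shu \cite{ZS}. It was applied in angle in \cite{LH} and used to enforce a given entropy inequality in \cite{LGJS}. Projections that decrease all convex entropies appear in \cite{BBP}, and angular filters were interpreted as scattering in \cite{RARO}. What is new in our limiter is that its parameter is chosen from an error bound, and that this choice yields majorization at a cost proportional to the error.

The paper is organized as follows. Section~\ref{sec:back} describes the model, the full-rank schemes, and majorization. Section~\ref{sec:trunc} contains the approximation theorems and the algorithm. Section~\ref{sec:schemes} analyzes the fully discrete low-rank schemes, and Section~\ref{sec:examples} proves the two obstructions.

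\section{Background}\label{sec:back}

\subsection{Model equations}

Let $x$ range over a periodic box in $\R^D$, $D\le3$. Let $p=(\varepsilon,\omega)$ consist of an energy $\varepsilon\in[0,\varepsilon_{\max}]$ and a direction $\omega\in\mathbb{S}^2$, and let $dp$ be the probability measure proportional to $\varepsilon^2\,d\varepsilon\,d\omega$. We consider
\begin{equation}\label{eq:model}
\partial_tf+\omega\cdot\nabla_xf=\eta-\chi f+\sigma(\av f-f)+\cS(f),
\end{equation}
where $\av f$ is the angular average and, with $f'=f(x,p',t)$,
\[
\cS(f)(p)=\int\big[\kappa(p',p)f'(1-\beta f)-\kappa(p,p')f(1-\beta f')\big]\,dp'.
\]
Here $\beta=0$ for classical particles and $\beta=1$ for fermions. The bounded nonnegative coefficients $\eta,\chi,\sigma$ depend on $(x,\varepsilon)$. We assume that $\beta\eta\le\chi$, $\chi\ge\chi_{\min}\ge0$, and $0\le\kappa_{\min}\le\kappa\le\kappa_{\max}$. The model of \cite{YEHS} is the space homogeneous case with $\beta=\sigma=\kappa=0$.

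The standard isotropic equilibria are
\begin{equation}\label{eq:feq}
f^\teq(\varepsilon)=\big(e^{(\varepsilon-\zeta)/T}+\beta\big)^{-1}.
\end{equation}
Such a function is a steady state if $\eta=\chi f^\teq$ and the detailed balance relation $\kappa(p',p)e^{-\varepsilon'/T}=\kappa(p,p')e^{-\varepsilon/T}$ holds.

\subsection{DG discretization and matrix equations}

In momentum we use a nodal DG method of any degree, collocated at Gauss points, so that integrals become quadrature sums with positive weights. In $x$ we use piecewise constants on a uniform mesh with upwind fluxes. The unknown is a matrix $F\in\R^{m\times n}$. The row index $i$ labels a spatial cell and an energy node, and the column index $j$ labels a direction. The corresponding weights $\nu_i>0$ and $w_j>0$ are normalized by $\sum_i\nu_i=\sum_jw_j=1$. Sections~\ref{sec:trunc} and~\ref{sec:examples} use nothing but these weights. There the columns may equally well label a grid of velocities.

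For $u\in\R^n$, set
\[
\av u=\sum_jw_ju_j,\qquad u^\circ=u-\av u,\qquad |u|_q=\av{|u|^q}^{1/q},\qquad |u|_\infty=\max_j|u_j|.
\]
Products and functions of vectors are taken entrywise. The $i$th row of $F$ is $F_i$. The matrix $\bar F$ has entries $\bar F_{ij}=\av{F_i}$, and $F^\circ=F-\bar F$. We use the norms
\[
\|F\|_{p,q}=\Big(\sum_i\nu_i|F_i|_q^p\Big)^{1/p},\qquad \|F\|_p=\|F\|_{p,p},
\]
with the usual change for $p=\infty$. Singular value decompositions (SVDs) are weighted: $F_{ij}=\sum_ks_k\,u_k(i)v_k(j)$, where the $u_k$ and $v_k$ are orthonormal for $\nu$ and $w$, respectively. Define
\[
\tau_r(F)=\sum_{k>r}s_k,\qquad \cM_r=\{Z:\rank Z^\circ\le r\},\qquad E_{r,p}(F)=\min_{Z\in\cM_r}\|F-Z\|_{p,\infty}.
\]
The closed set $\cM_r$ contains all matrices of rank at most $r$, and its elements have rank at most $r+1$.

The semi-discrete scheme reads $\dot F=\cR(F)+\cG(F)$, where
\[
\cR(F)=\eta-\chi F+\sigma(\bar F-F),\qquad \cG(F)=-\cD F+\cS(F),
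\]
and $\cD$ is the upwind discretization of $\omega\cdot\nabla_x$. The admissible set is $\cB=\{F:F\ge0,\ \beta F\le1\}$, with entrywise inequalities. We consider backward Euler and an implicit-explicit (IMEX) scheme:
\begin{align}
\Phi F&=F+\dt\,\cG(\Phi F)+\dt\,\cR(\Phi F), &&\dt>0\text{ arbitrary},\label{eq:BE}\\
\Phi F&=F+\dt\,\cG(F)+\dt\,\cR(\Phi F), &&\dt\,\Lambda\le1.\label{eq:IMEX}
\end{align}
Here $\Lambda=\kappa_{\max}+\sum_{a=1}^D1/\Delta x_a$, and the sum is absent in the space homogeneous case. The following standard properties (compare \cite{CT}) are proved in Appendix~\ref{app:proof}.

\begin{proposition}\label{prop:full}
Each of \eqref{eq:BE} and \eqref{eq:IMEX} defines a unique map $\Phi:\cB\to\cB$, which fixes the steady states in $\cB$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $F,F'\in\cB$,
\begin{equation}\label{eq:contr}
\|\Phi F-\Phi F'\|_1\le c\,\|F-F'\|_1,\qquad c=(1+\dt\,\chi_{\min})^{-1}.
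\end{equation}
\item If $\eta=\chi=0$, then $\Phi$ conserves the particle number $\sum_i\nu_i\av{F_i}$. If, in addition, the problem is space homogeneous, $\Phi$ is given by \eqref{eq:BE}, and $F,F'$ have equal particle numbers, then \eqref{eq:contr} holds with $c=(1+\dt\,\kappa_{\min})^{-1}$.
\end{enumerate}
\end{proposition}

\subsection{Majorization}

\begin{definition}
A scattering matrix is a matrix $K\in\R^{n\times n}$ with $K_{jl}\ge0$, $\sum_lK_{jl}=1$, and $\sum_jw_jK_{jl}=w_l$. For $f,g\in\R^n$, we write $g\prec f$ if $g=Kf$ for some scattering matrix $K$. For matrices, $G\prec F$ means that $G_i\prec F_i$ for every $i$.
\end{definition}

For equal weights this is classical majorization \cite{MOA}. By Jensen's inequality, $g\prec f$ implies
\begin{equation}\label{eq:jensen}
\av g=\av f,\qquad \min f\le g_j\le\max f,\qquad \av{H(g)}\le\av{H(f)}
\end{equation}
for every $H$ that is convex on $[\min f,\max f]$. When $G\prec F$, these relations hold row by row, and $H$ may depend on the row.

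\section{Structure-preserving low-rank truncation}\label{sec:trunc}

\subsection{A scaling limiter}

Multiplying the rows of a matrix by scalars does not increase its rank. The next lemma shows that this freedom is enough to restore majorization.

\begin{lemma}\label{lem:limiter}
Let $f,y\in\R^n$ with $\av y=0$, and put $e=y-f^\circ$. Suppose that $|e|_\infty\le\delta$ and $d\le|y|_1\le qd$, where $d\ge0$ and $q\ge1$. Define
\begin{equation}\label{eq:lambda}
\lambda=\frac{\max\{d-\delta,0\}}{d+\delta}\quad(\lambda=1\text{ if }\delta=0),\qquad g=\av f+\lambda y.
\end{equation}
Then $g\prec f$ and $|g-f|_1\le|e|_1+2q\delta$.
\end{lemma}

\begin{proof}
If $\delta=0$, then $g=f$, so assume that $\delta>0$. If $d\le\delta$, then $g=\av f$, which is produced by the scattering matrix $K_{jl}=w_l$.

Let $d>\delta$. Set $t=(\sgn y)^\circ$, so that $\av t=0$ and $|t|_\infty\le2$. Then
\[
b:=\av{tf}=\av{f^\circ\sgn y}=|y|_1-\av{e\sgn y}\ge d-\delta>0 .
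\]
Define
\[
K_{jl}=\Big(1+\frac{d-\delta}{2\delta b}\,e_jt_l\Big)w_l .
\]
The entries are nonnegative because $|e_jt_l|\le2\delta$ and $b\ge d-\delta$. Since $\av t=\av e=0$, $K$ is a scattering matrix. Moreover,
\[
Kf=\av f+\frac{d-\delta}{2\delta}\,e,\qquad (1-\lambda)\frac{d-\delta}{2\delta}=\lambda .
\]
Hence $\lambda f+(1-\lambda)Kf=\av f+\lambda(f^\circ+e)=g$. As $\lambda I+(1-\lambda)K$ is a scattering matrix, $g\prec f$.

In both cases $1-\lambda\le2\delta/(d+\delta)$, and so $(1-\lambda)|y|_1\le2q\delta$. The error bound follows from $g-f=e-(1-\lambda)y$.
\end{proof}

\begin{corollary}\label{cor:row}
For any $f,z\in\R^n$, there is $\lambda\in[0,1]$ such that $g=\av f+\lambda z^\circ$ satisfies $g\prec f$ and $|g-f|_1\le5|f-z|_\infty$.
\end{corollary}

\begin{proof}
Take $y=z^\circ$, $d=|y|_1$, and $q=1$. Then $e=(z-f)^\circ$, so we may take $\delta=2|f-z|_\infty$. Also $|e|_1\le|e|_2\le|z-f|_2\le|f-z|_\infty$.
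\end{proof}

\begin{theorem}\label{thm:main}
For every $F\in\R^{m\times n}$ and $r\ge0$, there is $G\in\cM_r$ such that
\[
G\prec F\qquad\text{and}\qquad\|G-F\|_1\le5\,E_{r,1}(F).
\]
\end{theorem}

\begin{proof}
Let $Z\in\cM_r$ attain $E_{r,1}(F)$, and apply Corollary~\ref{cor:row} to each pair $F_i,Z_i$. Then $G^\circ=\operatorname{diag}(\lambda_i)Z^\circ$ has rank at most $r$. Summing the row errors with the weights $\nu_i$ gives the bound.
\end{proof}

\subsection{Bounds in terms of singular values}

Singular values do not control the maximum norm in velocity. They do provide a pointwise error bound of rank one.

\begin{definition}
A rank-$r$ envelope of $F$ of size $\tau$ is a triple $(Z,a,b)$ with $\rank Z\le r$, $a\in[0,\infty)^m$, and $b\in[0,\infty)^n$, such that
\[
|F_{ij}-Z_{ij}|\le a_ib_j,\qquad \sum_i\nu_ia_i^2\le\tau^2,\qquad \av{b^2}\le1 .
\]
\end{definition}

The second assertion of the next lemma uses a device familiar from entrywise approximation \cite{UT}.

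\begin{lemma}\label{lem:env}
Every $F$ has a rank-$r$ envelope of size $\tau_r(F)$. For $r\ge1$, it also has a rank-$2r$ envelope of size $C\sqrt{\log(2mn)/r}\;\tau_r(F)$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $Z$ be the rank-$r$ truncated SVD and $\tau=\tau_r(F)$. We may assume that $\tau>0$. Put $\mathbf a_i=(\sqrt{s_k}\,u_k(i))_{k>r}$ and $\mathbf b_j=(\sqrt{s_k}\,v_k(j))_{k>r}$. Then
\[
F_{ij}-Z_{ij}=\mathbf a_i\cdot\mathbf b_j,\qquad \sum_i\nu_i|\mathbf a_i|^2=\sum_jw_j|\mathbf b_j|^2=\tau .
\]
The first assertion follows with $a_i=\tau^{1/2}|\mathbf a_i|$ and $b_j=\tau^{-1/2}|\mathbf b_j|$.

Let $\gamma=C\sqrt{\log(2mn)/r}$. If $\gamma\ge1$, the first envelope suffices. Otherwise we use the Johnson--Lindenstrauss lemma \cite{JL}: for a suitable absolute $C$ and any $2mn$ vectors, some linear map $P$ into $\R^r$ preserves their squared lengths up to factors in $[1-\gamma,1+\gamma]$. Apply it to the vectors $\mathbf a_i/|\mathbf a_i|\pm\mathbf b_j/|\mathbf b_j|$ with $\mathbf a_i,\mathbf b_j\neq0$. Polarization gives $|P\mathbf a_i\cdot P\mathbf b_j-\mathbf a_i\cdot\mathbf b_j|\le\gamma a_ib_j$ for all $i,j$. Now add the matrix $(P\mathbf a_i\cdot P\mathbf b_j)$, of rank at most $r$, to $Z$.
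\end{proof}

The vector $b$ may have large entries. We therefore apply the limiter separately on level sets of $b$. Since $b$ is controlled in $L^2$ and the error is measured in $L^1$, the levels can grow doubly exponentially.

\begin{theorem}\label{thm:svd}
Suppose that $F$ has a rank-$r$ envelope of size $\tau>0$, for instance with $\tau=\tau_r(F)$. For every integer $L\ge1$, there is $G\prec F$ with
\begin{equation}\label{eq:svd}
\rank G\le L(r+1)+1,\qquad \|G-F\|_1\le11\,\tau\,\big(\|F^\circ\|_2/\tau\big)^{2^{-L}} .
\end{equation}
In particular, $\|G-F\|_1\le22\,\tau$ as soon as $2^{2^L}\ge\|F^\circ\|_2/\tau$.
\end{theorem}

\begin{proof}
Put $t=(\|F^\circ\|_2/\tau)^{2^{-L}}$. If $t\le1$, take $G=\bar F$. Its error is at most $\|F^\circ\|_2=t^{2^L}\tau\le t\tau$.

Let $t>1$ and $B_l=t^{2^l-1}$, so that $B_1=t$ and $B_l=tB_{l-1}^2$. Partition the columns into
\[
S_1=\{b_j\le B_1\},\qquad S_l=\{B_{l-1}<b_j\le B_l\}\quad(2\le l\le L),\qquad S_{L+1}=\{b_j>B_L\}.
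\]
Empty sets are ignored, and we write $w(S)=\sum_{j\in S}w_j$.

For $l\le L$, define $G_i$ on $S_l$ by applying Corollary~\ref{cor:row}, with weights $w_j/w(S_l)$, to the restrictions of $F_i$ and $Z_i$. Each row of this block is a constant plus a multiple of the same row of $Z$, so the block has rank at most $r+1$. On $S_{L+1}$, let $G_i$ be the weighted average of $F_i$ over $S_{L+1}$. This block has rank at most one, which proves the rank bound. The scattering matrices of the blocks form a block diagonal scattering matrix, so $G\prec F$.

For $l\le L$, the block $S_l$ contributes at most $5a_iB_l\,w(S_l)$ to $|G_i-F_i|_1$. Moreover,
\[
\sum_{l=1}^LB_l\,w(S_l)\le t+t\sum_{l=2}^LB_{l-1}^2\,w(S_l)\le t+t\av{b^2}\le2t .
\]
On $S_{L+1}$, the average is the best constant approximation in $L^2$. Since $w(S_{L+1})\le B_L^{-2}$, the Cauchy--Schwarz inequality bounds the contribution of this block by $B_L^{-1}|F_i^\circ|_2$. Summing over the rows gives
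\[
\|G-F\|_1\le10\,t\tau+\|F^\circ\|_2/B_L=11\,t\tau .\qedhere
\]
\end{proof}

\begin{remark}
The value $L=6$ covers all ratios $\|F^\circ\|_2/\tau\le10^{19}$. The second envelope of Lemma~\ref{lem:env} allows a comparison with the usual SVD error $\epsilon_r=(\sum_{k>r}s_k^2)^{1/2}$. If $\rank F\le R$, then $\tau_r\le\sqrt R\,\epsilon_r$, so this envelope has size at most $C\sqrt{(R/r)\log(2mn)}\,\epsilon_r$. If instead $s_k\le k^{-\alpha}$ with $\alpha>1$, its size is $O(r^{1/2-\alpha}\sqrt{\log(2mn)})$. Up to the logarithm, this is the rate of $\epsilon_r$.
\end{remark}

\subsection{Several conservation laws}

Gas and plasma models also conserve momentum and energy. Let $\phi_1,\dots,\phi_n\in\R^Q$ have first component $1$, and define
\[
U(u)=\sum_jw_j\phi_ju_j,\qquad \Gamma=\Big(\sum_jw_j|\phi_j|^2\Big)^{1/2}.
\]
The main example is $\phi_j=(1,v_j,|v_j|^2)$.

\begin{theorem}\label{thm:moments}
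Let $F\ge0$ have a rank-$r$ envelope $(Z,a,b)$ of size $\tau$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The matrix $G^+=Z+ab^\top$ is nonnegative, has rank at most $r+1$, and satisfies $\|G^+-F\|_2\le2\tau$.
\item Suppose that there are $\gamma>0$ and nonnegative vectors $\psi_1,\dots,\psi_J\in\R^n$ such that, for every $i$, the closed ball with center $U(F_i)$ and radius $\gamma\av{F_i}$ lies in the convex cone generated by $U(\psi_1),\dots,U(\psi_J)$. Then there is $G\ge0$ with
\[
\rank G\le r+1+J,\qquad U(G_i)=U(F_i)\ \text{ for all }i,\qquad \|G-F\|_1\le4\Gamma\tau/\gamma .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from $0\le G^+-F\le2ab^\top$.

For (ii), fix $i$ and put $\rho=\av{F_i}$ and $\Delta=U(G_i^+-F_i)$. Then $|\Delta|\le2\Gamma a_i$. If $\Delta=0$, its first component shows that $G_i^+=F_i$, and we keep this row. Otherwise let $\theta=|\Delta|/(|\Delta|+\gamma\rho)\in(0,1]$. By assumption, some nonnegative combination $\psi$ of the $\psi_l$ satisfies
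\[
U(\psi)=U(F_i)-\gamma\rho\,\frac{\Delta}{|\Delta|}=U(F_i)-\frac{1-\theta}{\theta}\Delta .
\]
Set $G_i=(1-\theta)G_i^++\theta\psi$. Then $U(G_i)=U(F_i)$ and $G_i\ge(1-\theta)F_i\ge0$. The two rows have equal mass, so
\[
|G_i-F_i|_1=2\av{\max\{F_i-G_i,0\}}\le2\theta\rho\le2|\Delta|/\gamma\le4\Gamma a_i/\gamma .
\]
Summing over $i$ gives the error bound. The rows of $G$ lie in the span of the rows of $G^+$ and the $\psi_l$, which gives the rank bound.
\end{proof}

\begin{remark}
For mass alone, the assumption in (ii) always holds with $J=\gamma=\Gamma=1$. In general, suppose that the normalized moments $U(F_i)/\av{F_i}$ of the nonzero rows lie in a fixed compact subset of the interior of the cone $\{U(u):u\ge0\}$. Cover a neighborhood of this subset by finitely many cubes inside the cone, and let the $\psi_l$ realize their vertices. Then the assumption holds, with $J$ and $\gamma$ independent of $m$, $r$, and the densities. For gases, this is a bound on the bulk velocity and a two-sided bound on the temperature.
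\end{remark}

\subsection{A truncation algorithm}

We now compute a truncation from the factors of $F$. Lemma~\ref{lem:limiter} needs only an upper bound for a maximum norm and a lower bound for an $L^1$ norm. On a subspace of small dimension, both can be replaced by Euclidean norms. For a positive probability vector $\pi$, write $|u|_\pi^2=\sum_j\pi_ju_j^2$.

\begin{alg}\label{alg:trunc}
The truncation $\cT_r$.
\begin{itemize}[leftmargin=*]
\item Input: factors of $F$ with $\rank F\le R$, and $r\ge1$. Output: factors of $G=\cT_rF$.
\item \textbf{Step 1:} Compute $\bar F$ and a basis of the row space $W$ of $F^\circ$. If $\dim W\le r$, return $F$.
\item \textbf{Step 2:} By Lemma~\ref{lem:john}, find $\pi$ with $|u|_\infty\le\sqrt{2R}\,|u|_\pi$ for all $u\in W$.
\item \textbf{Step 3:} Let $Y$ be the rank-$r$ truncated SVD of $F^\circ$ for the weights $\nu$ and $\pi$. Set $\delta_i=\sqrt{2R}\,|Y_i-F_i^\circ|_\pi$.
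\item \textbf{Step 4:} By Lemma~\ref{lem:lewis}, find a Euclidean norm $N$ on the row space of $Y$ with $N(u)\le|u|_1\le2\sqrt r\,N(u)$. Set $d_i=N(Y_i)$.
\item \textbf{Step 5:} Compute $\lambda_i$ from $\delta_i$ and $d_i$ by \eqref{eq:lambda}, and return $G=\bar F+\operatorname{diag}(\lambda_i)Y$.
\end{itemize}
\end{alg}

In operation counts, the SVD of an $m\times R$ matrix is charged $O(mR^2)$, and $w_{\min}=\min_jw_j$.

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg:trunc} uses $O\big((m+n)R^2\log(2/w_{\min})\big)$ operations. Its output satisfies
\[
G\in\cM_r,\qquad G\prec F,\qquad \|G-F\|_1\le15\sqrt{rR}\;E_{r,2}(F).
\]
\end{theorem}

\begin{proof}
Assume that $\dim W>r$. The rows of $Y$ lie in $W$. Hence $\av{Y_i}=0$ and $|Y_i-F^\circ_i|_\infty\le\delta_i$. Lemma~\ref{lem:limiter} with $q=2\sqrt r$ gives $G\prec F$ and the computable bound
\begin{equation}\label{eq:apost}
\|G-F\|_1\le(1+4\sqrt r)\sum_i\nu_i\delta_i\le5\sqrt r\sum_i\nu_i\delta_i .
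\end{equation}
If $Z\in\cM_r$, then $\rank Z^\circ\le r$ and $|F_i^\circ-Z_i^\circ|_\pi\le2|F_i-Z_i|_\infty$. By the optimality of the truncated SVD,
\[
\sum_i\nu_i\delta_i\le\sqrt{2R}\,\Big(\sum_i\nu_i|Y_i-F_i^\circ|_\pi^2\Big)^{1/2}\le2\sqrt{2R}\,\|F-Z\|_{2,\infty}.
\]
The error bound follows because $10\sqrt2<15$. Apart from the two lemmas, each step works with coordinates in a basis of $W$ and costs $O((m+n)R^2)$. The costs in the lemmas fit within the stated bound, since $n\le1/w_{\min}$.
\end{proof}

\begin{remark}
The algorithm never searches for negative entries. Such a search is probably expensive: for $0$--$1$ vectors $\mathbf a_i,\mathbf b_j$, the matrix $(\mathbf a_i\cdot\mathbf b_j-\frac12)$ has a negative entry exactly when some pair is orthogonal. Under the strong exponential time hypothesis, this cannot be decided in strongly subquadratic time, even at polylogarithmic rank \cite{Wil}.
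\end{remark}

\section{Fully discrete low-rank DG schemes}\label{sec:schemes}

Let $\cT$ be the truncation of Theorem~\ref{thm:main} or of Algorithm~\ref{alg:trunc}, for any $r\ge1$. Let $\Phi$ be given by \eqref{eq:BE} or \eqref{eq:IMEX}. For $F^0\in\cB$, the low-rank scheme is
\begin{equation}\label{eq:scheme}
G^0=\cT F^0,\qquad G^{\fn+1}=\cT\Phi G^\fn .
\end{equation}

\subsection{Well-posedness and local structure}

\begin{theorem}\label{thm:struct}
The scheme \eqref{eq:scheme} is well defined, and $G^\fn\in\cM_r\cap\cB$ for all $\fn$. For every row $i$ and every convex $H$,
\begin{equation}\label{eq:inherit}
\av{G_i^{\fn+1}}=\av{(\Phi G^\fn)_i},\qquad \av{H(G_i^{\fn+1})}\le\av{H((\Phi G^\fn)_i)}.
\end{equation}
Thus the particle balance of the full-rank scheme holds in every cell and at every energy, with the same numerical fluxes. So does each of its entropy inequalities. In particular, for \eqref{eq:IMEX} with $\eta=\chi=\kappa=0$ and every convex $H$,
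\begin{equation}\label{eq:cell}
\av{H(G_i^{\fn+1})}-\av{H(G_i^\fn)}+\dt\,\av{(\cD H(G^\fn))_i}\le0 .
\end{equation}
\end{theorem}

\begin{proof}
We have $\Phi\cB\subset\cB$ and $\cT X\prec X$ for all $X$. Induction and \eqref{eq:jensen} give everything except \eqref{eq:cell}. For that inequality, note that each entry of $X=G^\fn-\dt\,\cD G^\fn$ is a convex combination of entries of $G^\fn$. Therefore $H(X)\le H(G^\fn)-\dt\,\cD H(G^\fn)$ entrywise. The implicit step gives
\[
(\Phi G^\fn)_i=\frac{X_i+\dt\,\sigma_i\av{X_i}}{1+\dt\,\sigma_i}\prec X_i ,
\]
and \eqref{eq:cell} follows from \eqref{eq:jensen} and \eqref{eq:inherit}.
\end{proof}

\begin{remark}
The relations \eqref{eq:inherit} hold for any one-step map $\Phi$. The IMEX scheme has the advantage that it can be evaluated on factors. Suppose that $\kappa(p,p')=\sum_{a=1}^{J}\kappa_a(\varepsilon,\varepsilon')\varphi_a(\omega)\varphi_a(\omega')$, as for a truncated Legendre expansion. Then $\cS(F)=A-B\odot F$, where $\odot$ is the entrywise product and the rows of $A$ and $B$ lie in the span of the $\varphi_a$. The upwind operator is a sum of $2D$ Kronecker products, and the implicit step rescales each row and adds a constant to it. Hence
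\[
\rank\Phi G^\fn\le R:=(1+2D+J)(r+1)+J+1 .
\]
With $N_\varepsilon$ energy nodes, one step of \eqref{eq:scheme} using Algorithm~\ref{alg:trunc} costs $O((m+n)R^2\log(2/w_{\min})+mJN_\varepsilon)$ operations.
\end{remark}

\subsection{Convergence to the equilibrium distribution}

\begin{theorem}\label{thm:eq}
Let $F^\teq\in\cB$ be a steady state that is constant along each row. Then, for every rank $r$, every $F^0\in\cB$, and every time step allowed in \eqref{eq:BE} or \eqref{eq:IMEX},
\begin{equation}\label{eq:decay}
\|G^\fn-F^\teq\|_1\le c^{\,\fn}\,\|F^0-F^\teq\|_1,\qquad c=(1+\dt\,\chi_{\min})^{-1}.
\end{equation}
For space homogeneous scattering with $\eta=\chi=0$ and backward Euler, the particle number of $G^\fn$ is constant. If $F^\teq$ has the same particle number, then \eqref{eq:decay} holds with $c=(1+\dt\,\kappa_{\min})^{-1}$ for all $\dt>0$.
\end{theorem}

\begin{proof}
In row $i$, apply \eqref{eq:jensen} with $H(s)=|s-\av{F^\teq_i}|$. This gives $\|\cT X-F^\teq\|_1\le\|X-F^\teq\|_1$ for every $X$. Since $\Phi F^\teq=F^\teq$, Proposition~\ref{prop:full}(i) yields $\|G^{\fn+1}-F^\teq\|_1\le c\,\|G^\fn-F^\teq\|_1$. In the second case, both $\cT$ and $\Phi$ conserve the particle number, so Proposition~\ref{prop:full}(ii) applies at every step.
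\end{proof}

For pure scattering with detailed balance, each particle number in $(0,1/\beta)$, where $1/0=\infty$, is attained by exactly one $\zeta$ in \eqref{eq:feq}. When $\kappa_{\min}>0$, the low-rank scheme therefore selects the correct Maxwell--Boltzmann or Fermi--Dirac state.

\subsection{Error estimate}

Let $F^\fn=\Phi^\fn F^0$ be the full-rank solution. Denote the inputs of the truncation by $X^0=F^0$ and $X^l=\Phi G^{l-1}$. For the truncation of Theorem~\ref{thm:main}, set $C_\cT=5$ and $E=E_{r,1}$. For Algorithm~\ref{alg:trunc}, set $C_\cT=15\sqrt{rR}$ and $E=E_{r,2}$, where $R$ bounds the ranks of the inputs.

\begin{theorem}\label{thm:err}
With $c$ as in \eqref{eq:contr},
\[
\|G^\fn-F^\fn\|_1\le C_\cT\sum_{l=0}^\fn c^{\,\fn-l}E(X^l).
\]
In particular, if $E(X^l)\le\xi\dt$ for $1\le l\le\fn$, then
\[
\|G^\fn-F^\fn\|_1\le C_\cT\big(E(F^0)+\xi\min\{\fn\dt,\ \dt+\chi_{\min}^{-1}\}\big).
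\]
\end{theorem}

\begin{proof}
For $l\ge1$, \eqref{eq:contr} gives
\[
\|G^l-F^l\|_1\le\|\cT X^l-X^l\|_1+c\,\|G^{l-1}-F^{l-1}\|_1 .
\]
Iterate this inequality and apply Theorem~\ref{thm:main} or Theorem~\ref{thm:alg}. The second bound follows from $c\le1$ and, when $\chi_{\min}>0$, from $\dt/(1-c)=\dt+\chi_{\min}^{-1}$.
\end{proof}

The constants involve neither the Lipschitz constant of the discrete equation nor small singular values. As usual for step-truncation methods, the estimate refers to the computed stages $X^l$ and not to the exact solution. If $r$ is chosen adaptively at each step, \eqref{eq:apost} enforces any prescribed tolerance. For mesh-robust estimates and rank bounds for truncations without positivity constraints, see \cite{HY} and \cite{DSZ}, respectively.

\section{Examples limiting structure preservation}\label{sec:examples}

\subsection{The norms cannot be weakened}

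The first example modifies the matrix $(i-j)^2$, a standard example in the theory of nonnegative rank \cite{BL}. The proof is a trace argument of the type used in \cite{Alon}.

\begin{theorem}\label{thm:lower}
Let $m=n$ and $\nu_i=w_j=1/n$. Define $Z_{ij}=(i-j)^2-1$ and $F=Z+I$. Then $F\ge0$ and $\rank Z\le3$, while every $G\ge0$ of rank at most $k$ satisfies
\begin{equation}\label{eq:lower}
\|G-F\|_1\ge\frac1{k+3}-\frac1n,\qquad \|G-F\|_2\ge\frac1{\sqrt{k+3}}-\frac1{\sqrt n}.
\end{equation}
Consequently, let $\|\cdot\|$ be the norm $\|\cdot\|_{\infty,q}$ with $1\le q<\infty$, or the Schatten norm $(\sum_ls_l^q)^{1/q}$ with $1<q<\infty$. There are no constants $k$ and $C$ such that every nonnegative matrix $X$, of any size, admits $G\ge0$ with
\[
\rank G\le k,\qquad \|G-X\|_1\le C\min_{\rank Y\le3}\|X-Y\| .
\]
\end{theorem}

\begin{proof}
The entries of $F$ vanish for $|i-j|\le1$ and are positive otherwise. Expanding the square shows that $\rank Z\le3$.

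The matrix $A=G-Z$ has rank at most $k+3$, and $A_{ii}\ge1$. Put $d_i=\sum_j|A_{ij}|$. The matrix $(A_{ij}/d_i)$ has absolute row sums equal to one, so its eigenvalues have modulus at most one. At most $k+3$ of them are nonzero. Taking the trace gives
\[
k+3\ge\sum_i\frac{A_{ii}}{d_i}\ge\frac{n^2}{\sum_id_i}=\frac1{\|A\|_1}.
\]
Similarly, $n\le\tr A\le\sqrt{k+3}\,(\sum_{i,j}A_{ij}^2)^{1/2}=n\sqrt{k+3}\,\|A\|_2$. Since $G-F=A-I$, $\|I\|_1=1/n$, and $\|I\|_2=n^{-1/2}$, we obtain \eqref{eq:lower}.

Finally, $\|F-Z\|_{\infty,q}=n^{-1/q}$. The weighted singular values of $F-Z=I$ all equal $1/n$, so its Schatten norm is $n^{1/q-1}$. Both quantities tend to zero as $n\to\infty$, whereas the lower bound for $\|G-F\|_1$ tends to $1/(k+3)$.
\end{proof}

In this example $E_{r,1}(F)\le1$ and $\tau_r(F)\le1$ for $r\ge3$. Taking $k=2r+1$ and $n=4(k+3)$ shows that the factor $r^{-1/2}$ obtained from Lemma~\ref{lem:env} and Theorem~\ref{thm:moments}(i) is optimal up to the logarithm.

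\subsection{Entropy with two conservation laws}

Theorem~\ref{thm:main} gives all entropy inequalities with one local conservation law. Theorem~\ref{thm:moments} gives several conservation laws with positivity. These two conclusions cannot be merged.

\begin{proposition}\label{prop:nogo}
Let $\alpha_1,\dots,\alpha_m$ be distinct points of $[-1,1]$, let $v_1,\dots,v_n$ also be distinct points of $[-1,1]$, and put $F_{ij}=e^{\alpha_iv_j}$. Suppose that $G\ge0$ satisfies
\[
\av{G_i}=\av{F_i},\quad\av{vG_i}=\av{vF_i}\quad\text{for all }i,\qquad \sum_i\nu_i\av{G_i\log G_i}\le\sum_i\nu_i\av{F_i\log F_i}.
\]
Then $G=F$ and $\rank G=\min\{m,n\}$, although $E_{r,\infty}(F)\le e/r!$ for every $r$.
\end{proposition}

\begin{proof}
The two conservation laws give $\av{(G_i-F_i)(1+\log F_i)}=0$. Hence
\[
\av{G_i\log G_i}-\av{F_i\log F_i}=\av{G_i\log(G_i/F_i)-G_i+F_i}.
\]
The right-hand side is positive unless $G_i=F_i$, so $G=F$. A nontrivial combination of $k$ distinct real exponentials has at most $k-1$ real zeros, so $F$ has full rank. The first $r$ terms of the exponential series give the approximation bound.
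\end{proof}

The remedy is to factor out the local equilibrium, as in the format of \cite{EHY}. We use the moments $U$ of Theorem~\ref{thm:moments}.

\begin{corollary}\label{cor:maxwell}
Let $f\ge0$ and $M>0$ satisfy $U(M)=U(f)$. Let $y$ satisfy $U(My)=0$ and $|f/M-1-y|_\infty\le\delta$. Then, for some $\lambda\in[0,1]$, the vector $g=M(1+\lambda y)$ satisfies
\[
g\ge0,\qquad U(g)=U(f),\qquad |g-f|_1\le3\delta\av f,\qquad \av{MH(g/M)}\le\av{MH(f/M)}
\]
for every convex $H$. If $\log M$ is a linear combination of the components of $\phi$, then $\av{g\log g}\le\av{f\log f}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:limiter} with $q=1$ to $f/M$ and $y$, using the weights $w_jM_j/\av M$. For these weights, $f/M$ has average one and $y$ has average zero. The moments are preserved because $U(My)=0$. For the last assertion, take $H(s)=s\log s$ and use $\av{(g-f)\log M}=0$.
\end{proof}

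When this corollary is applied row by row, each row may have its own Maxwellian. The rank of the matrix with rows $y$ does not increase.

\section{Conclusions}

Low-rank truncation can be carried out as a scattering process. It then preserves local particle balance, pointwise bounds, and all entropy inequalities. Its error is controlled by best approximation in the maximum norm in velocity or by the nuclear norm of the singular value tail, and neither norm can be weakened within its scale. The resulting schemes inherit the convergence to equilibrium of their full-rank counterparts at every rank. With momentum and energy as further local invariants, positivity can still be kept, but an entropy inequality requires a change of format.

Several questions remain. We do not know whether the factor $L$ in \eqref{eq:svd} is necessary, or whether the factor $\sqrt{rR}$ in Theorem~\ref{thm:alg} can be removed at the same cost. We have not bounded the ranks of the time-dependent scheme in terms of the exact solution. The scheme with nearly linear cost in Section~\ref{sec:schemes} is first order in space and time. Higher order requires a bound-preserving full-rank step that can be evaluated on factors. No numerical experiments are reported here.

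\appendix

\section{Some useful algorithms}

Both constructions below are known. The first is a variant of Khachiyan's rounding algorithm \cite{Kha}, and the second is the iteration for Lewis weights of Cohen and Peng \cite{CP}. In each proof, a basis of a subspace $W\subset\R^n$ of dimension $k\ge1$ identifies $u\in W$ with $z\in\R^k$ through $u_j=z\cdot y_j$, where $y_1,\dots,y_n\in\R^k$.

\begin{lemma}\label{lem:john}
In $O(nk^2\log(2n))$ operations, one can compute a positive probability vector $\pi$ such that $|u|_\infty\le\sqrt{2k}\,|u|_\pi$ for all $u\in W$.
\end{lemma}

\begin{proof}
Let $Q(\pi)=\sum_j\pi_jy_jy_j^\top$ and $\ell_j=y_j^\top Q(\pi)^{-1}y_j$. By the Cauchy--Schwarz inequality, $u_j^2\le\ell_j|u|_\pi^2$. It therefore suffices to achieve $\max_j\ell_j\le2k$.

Start from the uniform vector $\pi^0$. While some $\ell_j>2k$, add $1/(2k)$ to $\pi_j$ and renormalize. This multiplies $\det Q$ by
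\[
\Big(1+\frac{\ell_j}{2k}\Big)\Big(1+\frac1{2k}\Big)^{-k}\ge2e^{-1/2}>\frac65 .
\]
Since $Q(\pi)\preceq nQ(\pi^0)$ for every probability vector $\pi$, there are at most $6k\log n$ steps. The initialization costs $O(nk^2)$. Each step updates $Q^{-1}$ and all $\ell_j$ in $O(nk)$ operations by the Sherman--Morrison formula.
\end{proof}

\begin{lemma}\label{lem:lewis}
In $O(nk^2\log\log(4/w_{\min}))$ operations, one can compute the Gram matrix of a Euclidean norm $N$ on $W$ such that $N(u)\le|u|_1\le2\sqrt k\,N(u)$ for all $u\in W$.
\end{lemma}

\begin{proof}
Choose the basis so that $\sum_jw_jy_jy_j^\top=I$, and discard the indices with $y_j=0$. For positive definite $Q$, put $t_j=(y_j^\top Q^{-1}y_j)^{1/2}$ and $\Psi(Q)=\sum_jw_jy_jy_j^\top/t_j$. The map $\Psi$ is monotone and homogeneous of degree $1/2$. Therefore, if
\begin{equation}\label{eq:thompson}
\vartheta^{-1}Q\preceq\Psi(Q)\preceq\vartheta Q,
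\end{equation}
then the same holds with $Q$ replaced by $\Psi(Q)$ and $\vartheta$ replaced by $\sqrt\vartheta$.

We have $w_j|y_j|^2\le1$ and $\tr\Psi(I)=\sum_jw_j|y_j|\le\sqrt k\le w_{\min}^{-1/2}$. Hence \eqref{eq:thompson} holds for $Q=I$ and $\vartheta=w_{\min}^{-1/2}$. After $O(\log\log(4/w_{\min}))$ iterations of cost $O(nk^2)$, it holds with $\vartheta=\sqrt2$.

For the final $Q$ and $u\ne0$, let $\varrho=(z^\top Qz)^{1/2}$, so that $|u_j|\le\varrho\,t_j$. Then
\[
|u|_1\ge\sum_j\frac{w_ju_j^2}{\varrho\,t_j}=\frac{z^\top\Psi(Q)z}{\varrho}\ge\frac\varrho{\sqrt2},
\]
while
\[
|u|_1^2\le\Big(\sum_j\frac{w_ju_j^2}{t_j}\Big)\sum_jw_jt_j=z^\top\Psi(Q)z\;\tr\big(Q^{-1}\Psi(Q)\big)\le2k\varrho^2 .
\]
Take $N(u)=\varrho/\sqrt2$.
\end{proof}

\section{Proof of Proposition~\ref{prop:full}}\label{app:proof}

Call a linear map $A$ on $\R^{m\times n}$ a \emph{generator} if its off-diagonal entries are nonnegative and $Au$ has particle number zero for every $u$. For a generator, $\sgn(u)Au\le A|u|$ entrywise. Hence
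\begin{equation}\label{eq:kato}
\sum_{i,j}\nu_iw_j\sgn(u_{ij})(Au)_{ij}\le0 .
\end{equation}
The maps $-\cD$ and $F\mapsto\sigma(\bar F-F)$ are generators.

In one spatial cell, let $\mu_p$ be the normalized quadrature weight of the momentum node $p$. For $p'\ne p$ and $F\in\cB$,
\begin{align*}
\frac{\partial\cS_p}{\partial f_{p'}}&=\mu_{p'}\big[\kappa(p',p)(1-\beta f_p)+\kappa(p,p')\beta f_p\big]\ge\mu_{p'}\kappa_{\min},\\
\frac{\partial\cS_p}{\partial f_p}&=-\sum_{p'\ne p}\mu_{p'}\big[\kappa(p',p)\beta f_{p'}+\kappa(p,p')(1-\beta f_{p'})\big]\ge-\kappa_{\max}.
\end{align*}
The map $\cS$ conserves particles by antisymmetry. It is quadratic, so its increments are given by its Jacobian at the midpoint. Thus, for $F,F'\in\cB$, we have $\cG(F)-\cG(F')=A_0(F-F')$, where $A_0$ is a generator with diagonal entries at least $-\Lambda$. Likewise,
\[
(\cR+\cG)(F)-(\cR+\cG)(F')=(A-\chi)(F-F')
\]
for a generator $A$ whose diagonal entries are bounded below uniformly on $\cB$.

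\emph{Backward Euler.} For large $\Lambda'$, the matrix $I+(A-\chi)/\Lambda'$ is entrywise nonnegative. The map $P=I+(\cR+\cG)/\Lambda'$ is then order preserving and nonexpansive for $\|\cdot\|_1$ on $\cB$. We have $P(0)\ge0$. If $\beta=1$, then also $P(1)\le1$, because $\cG(1)=0$ and $\eta\le\chi$. Hence $P\cB\subset\cB$. Equation \eqref{eq:BE} is the fixed point problem
\[
X=\frac{F+\dt\,\Lambda'P(X)}{1+\dt\,\Lambda'}
\]
for a strict contraction of $\cB$, so it has a unique solution there. The difference $u=\Phi F-\Phi F'$ satisfies $(1+\dt\,\chi)u=F-F'+\dt\,Au$. Multiplying by $\sgn u$ and using \eqref{eq:kato} gives \eqref{eq:contr}.

\emph{IMEX.} If $\dt\,\Lambda\le1$, the same argument shows that $I+\dt\,\cG$ is a nonexpansive map of $\cB$ into itself. It is followed by a backward Euler step for $\cR$ alone, so \eqref{eq:contr} holds again. For both schemes, uniqueness implies that steady states are fixed.

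\emph{Pure scattering.} If $\eta=\chi=0$, every term conserves particles. In the space homogeneous case, let $\Pi u$ be the constant matrix with the particle number of $u$. The lower bound for $\partial\cS_p/\partial f_{p'}$ shows that $A'=A-\kappa_{\min}(\Pi-I)$ is a generator. If $F$ and $F'$ have equal particle numbers, then $\Pi u=0$, and
\[
(1+\dt\,\kappa_{\min})u=F-F'+\dt\,A'u .
\]
Now \eqref{eq:kato} gives (ii). \qed

\end{document}
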